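\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Ecal}{\mathcal{E}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Characterization of Cauchy distributions by the law of the cross-ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical theorem of Zinger, the normal distribution can be recognized from the law of a sample observed up to location and scale. We solve the corresponding problem for the Cauchy distribution, where the sample is observed up to a M\"obius or a projective transformation. We prove that the law of the cross-ratio of four observations characterizes the Cauchy distribution on the line, and the spherical Cauchy distribution in every dimension. No density or moment is assumed, and the parent law may be random. In projective space of dimension $d$, the shape of $d+3$ observations characterizes the angular Gaussian distribution among laws with a density, and this sample size is optimal. For $d\geq2$ there are singular laws that cannot be detected with $d+3$ observations, but $d+6$ observations always suffice. We deduce consistent goodness-of-fit tests for data made of many small groups with unrelated parameters.
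\end{abstract}

\section{Introduction}

Recovering a distribution from the law of an invariant statistic is a classical problem of mathematical statistics. A sample is observed up to an unknown transformation in some group, and one asks whether the law of what remains, the shape of the sample, determines the parent distribution up to the group. A positive answer means that a model can be checked from many small samples, each with its own nuisance parameters.

For the location-scale group, Zinger \cite{Zin56} proved that if the studentized residuals of $n\geq6$ observations are uniformly distributed on their sphere, then the observations are normal. See \cite{ZL64}, \cite{Pro65}, \cite{Sma83} and the book \cite[Chapter 13]{KLR73} for refinements and for other parent laws.

For the Cauchy distribution the natural group is larger. The Cauchy family is an orbit of the group of maps $x\mapsto(ax+b)/(cx+d)$, and it is the only location-scale family of continuous laws that this group preserves \cite{Kni76}. The invariants are the cross-ratios, whose role in inference is discussed in \cite{McC96}. The family has two multivariate extensions. The spherical Cauchy distributions \cite{KM20} form an orbit of the M\"obius group. The angular Gaussian distributions of Tyler \cite{Tyl87}, which in affine coordinates are the multivariate Cauchy distributions, form an orbit of the projective group. The law of the cross-ratio of four Cauchy variables is known explicitly, see for instance \cite{Mar19}, and we refer to \cite{KeM12} for the statistics of projective shapes.

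Here we ask the converse question: do these laws of cross-ratios and shapes arise only from Cauchy samples? This is Zinger's problem for the M\"obius and projective groups. We are not aware of any earlier treatment of it. Results for the location-scale group do not answer it, since a larger group leaves fewer invariants. Our results are the following.

\begin{itemize}
\item In $\Rbb^m$, the spherical Cauchy distributions minimize the asymptotic probability that the cross-ratio of four observations is small, and they are the only minimizers, see Theorem \ref{thm:mobius}. Hence the law of one cross-ratio characterizes them. The parent law may be random, so that we also characterize the mixtures of Cauchy samples among exchangeable sequences.
\item In projective space of dimension $d$, the law of one invariant of $d+3$ observations characterizes the angular Gaussian distributions among laws that have a density or have full support, see Theorem \ref{thm:proj}. With $d+6$ observations neither condition is needed, see Theorem \ref{thm:all}.
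\item Theorem \ref{thm:lower} shows that the sample size $d+3$ is optimal. It also shows that for $d\geq2$ some condition is needed at this sample size: a Cauchy distribution carried by a rational normal curve produces exactly the same shapes as an angular Gaussian distribution.
\item In Section \ref{sec:test} we derive goodness-of-fit tests with guaranteed level, which are consistent against all the alternatives covered by Theorems \ref{thm:mobius} and \ref{thm:proj}.
\end{itemize}
Section \ref{sec:discussion} lists the questions that we leave open, and Section \ref{sec:proofs} contains the proofs.

\section{Setting and characterization theorem}
\label{sec:setting}

Let $m\geq1$ and let $\mu$ be a random probability measure on $\Rbb^m$. Given $\mu$, the observations $X_1,X_2,\ldots$ are independent with law $\mu$. A deterministic $\mu$ gives an ordinary i.i.d.\ sample. The absolute cross-ratio of four distinct points is
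\begin{equation*}
\rho(x_1,x_2,x_3,x_4)=\frac{|x_1-x_2|\,|x_3-x_4|}{|x_1-x_3|\,|x_2-x_4|},
\end{equation*}
where $|\cdot|$ is the Euclidean norm. It is unchanged by M\"obius transformations, including stereographic projection. We write $R=\rho(X_1,X_2,X_3,X_4)$. Our only assumption says that the observations are almost surely distinct.
\begin{itemize}
\item[\textbf{(H1)}] Almost surely, $\mu$ has no atom.
\end{itemize}

Let $|\Sbb^m|$ be the area of the unit sphere of $\Rbb^{m+1}$ and $v_m$ the volume of the unit ball of $\Rbb^m$. The spherical Cauchy distributions are the laws with densities
\begin{equation*}
f_{a,\tau}(x)=\frac1{|\Sbb^m|}\left(\frac{2\tau}{\tau^2+|x-a|^2}\right)^m,\qquad a\in\Rbb^m,\ \tau>0 .
\end{equation*}
For $m=1$ these are the usual Cauchy distributions. The density $f_{0,1}$ is that of the stereographic image of the uniform law on $\Sbb^m$. The law of $R$ under $f_{a,\tau}$ does not depend on $(a,\tau)$, and we denote its distribution function by $F_m$. Finally, with $W,W'$ independent and uniform on $\Sbb^m$, set
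\begin{equation*}
\gamma_m=m\left(\frac{v_m}{|\Sbb^m|}\right)^2\Ebb|W-W'|^{2m}.
\end{equation*}
In particular $\gamma_1=2/\pi^2$.

\begin{theorem}
\label{thm:mobius}
Under \textbf{(H1)},
\begin{equation}
\label{eq:main}
\liminf_{\varepsilon\to0}\frac{\Pbb(R\leq\varepsilon)}{\varepsilon^m\log(1/\varepsilon)}\geq\gamma_m ,
\end{equation}
and the following are equivalent:
\begin{itemize}
\item[(i)] almost surely, $\mu$ is a spherical Cauchy distribution;
\item[(ii)] $R$ has distribution function $F_m$;
\item[(iii)] equality holds in \eqref{eq:main}.
\end{itemize}
\end{theorem}

We prove Theorem \ref{thm:mobius} in Section \ref{proof:mobius}. The logarithm in \eqref{eq:main} comes from the event that $X_2$ is close to $X_1$ while $X_4$ is close to $X_3$. For a density $f$, its coefficient is bounded below by a multiple of $\iint f(x)^2f(y)^2|x-y|^{2m}dx\,dy$. This integral is minimized by means of Carlson's inequality \cite{Car34} when $m=1$, and of the reversed Hardy--Littlewood--Sobolev inequality \cite{DZ15}, \cite{NN17} in general.

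Four observations are needed, because the M\"obius group is transitive on triples of distinct points. By de Finetti's theorem, the result can also be stated as follows. An infinite exchangeable sequence of almost surely distinct points is a mixture of i.i.d.\ spherical Cauchy sequences if and only if the absolute cross-ratio of its first four terms has distribution function $F_m$.

\section{Projective shapes}

We now let $\mu$ be a random probability measure on the space $\RP^d$ of lines through the origin of $\Rbb^{d+1}$, with $d\geq1$. The observations $X_1,X_2,\ldots$ are again i.i.d.\ given $\mu$. We use the same letter for a point and for a vector spanning it. The analogue of \textbf{(H1)} says that the observations are almost surely in general position, that is, any $d+1$ of them are linearly independent.
\begin{itemize}
\item[\textbf{(H2)}] Almost surely, $\mu$ gives zero mass to every hyperplane.
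\end{itemize}

The angular Gaussian distribution with positive definite parameter $A$ is the law of the line spanned by an $\mathcal N(0,A)$ vector. In the affine chart $p\in\Rbb^d\mapsto \tilde p=(1,p)$, its density is proportional to $(\tilde p^\top A^{-1}\tilde p)^{-(d+1)/2}$.

The \emph{projective shape} of $n$ points in general position is their orbit under $\mathrm{PGL}_{d+1}(\Rbb)$. We say that the shape of $(X_1,\ldots,X_n)$ \emph{has the Gaussian law} if every invariant Borel function of $(X_1,\ldots,X_n)$ has the same law as for an i.i.d.\ angular Gaussian sample. This notion does not depend on $A$.

Let $E\subset\Rbb^{d+1}$ be a subspace of dimension $d-1$, and let $(\ell_1,\ell_2)$ be a basis of the plane $E^\perp$ of linear forms vanishing on $E$. The absolute cross-ratio of four points seen from $E$ is
\begin{equation*}
\rho_E(x_1,x_2,x_3,x_4)=\left|\frac{[1,2]\,[3,4]}{[1,3]\,[2,4]}\right|,\qquad [i,j]=\ell_1(x_i)\ell_2(x_j)-\ell_2(x_i)\ell_1(x_j).
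\end{equation*}
It does not depend on the basis, and it is the value of $\rho$ at the four numbers $\ell_1(x_i)/\ell_2(x_i)$. Define the invariant statistic
\begin{equation*}
R_d=\rho_{E}(X_1,X_2,X_3,X_4),\qquad E=\Span(X_5,\ldots,X_{d+3}).
\end{equation*}

\subsection{Upper bounds on the sample size}

Our first result uses one more assumption.
\begin{itemize}
\item[\textbf{(H3)}] Almost surely, $\mu$ is absolutely continuous or has support $\RP^d$.
\end{itemize}

\begin{theorem}
\label{thm:proj}
Under \textbf{(H2)} and \textbf{(H3)}, the following are equivalent:
\begin{itemize}
\item[(i)] almost surely, $\mu$ is an angular Gaussian distribution;
\item[(ii)] the shape of $(X_1,\ldots,X_{d+3})$ has the Gaussian law;
\item[(iii)] $R_d$ has distribution function $F_1$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{proof:proj}. Since Theorem \ref{thm:mobius} allows a random parent law, it can be applied to the projection of $\mu$ from the random subspace $E$. The remaining work is to recover $\mu$ from its projections from subspaces spanned by points of its own support.

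With three more observations, \textbf{(H3)} can be dropped.

\begin{theorem}
\label{thm:all}
Under \textbf{(H2)}, the shape of $(X_1,\ldots,X_{d+6})$ has the Gaussian law if and only if $\mu$ is almost surely an angular Gaussian distribution.
\end{theorem}

This is proved in Section \ref{proof:all}.

\subsection{Lower bounds on the sample size}

The rational normal curve is the image of $\nu:t\in\Rbb\mapsto(1,t,\ldots,t^d)\in\RP^d$.

\begin{theorem}
\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(a)] Under \textbf{(H2)}, the shape of $(X_1,\ldots,X_{d+2})$ always has the Gaussian law.
\item[(b)] Let $d\geq2$ and let $\mu$ be the law of $\nu(T)$, where $T$ is standard Cauchy. Then $\mu$ is singular and satisfies \textbf{(H2)}, and the shape of $(X_1,\ldots,X_{d+3})$ has the Gaussian law.
\end{itemize}
\end{theorem}

For example, five uniform points on a circle and five bivariate Cauchy points have projective shapes with the same law. The proof, in Section \ref{proof:lower}, rests on the classical Gale duality between points of a rational normal curve and points of a line, see \cite{EP00}.

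\section{Testing procedure}
\label{sec:test}

Suppose that $N$ independent groups are observed. Group $j$ has its own parent law $\mu_j$, and $\mu_1,\ldots,\mu_N$ are independent copies of $\mu$. In the setting of Theorem \ref{thm:mobius}, each group has four observations, we compute $R$ in each group, and we set $F^0=F_m$. In the setting of Theorem \ref{thm:proj}, each group has $d+3$ observations, we compute $R_d$, and we set $F^0=F_1$. The null hypothesis is statement (i) of the theorem. Let $\widehat F_N$ be the empirical distribution function of the $N$ statistics. For $\alpha\in(0,1)$, we reject when
\begin{equation*}
\|\widehat F_N-F^0\|_\infty>c_{N,\alpha}=\sqrt{\log(2/\alpha)/(2N)} .
\end{equation*}

\begin{proposition}
This test has level at most $\alpha$, whatever the law of the parameters of $\mu$. If the assumptions of the theorem hold and the null hypothesis fails, there is $\kappa>0$ such that the probability of accepting is at most $2e^{-N\kappa^2/2}$ whenever $c_{N,\alpha}\leq\kappa/2$.
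\end{proposition}

\begin{proof}
Let $F$ be the true distribution function of the statistic. The Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Mas90} gives $\Pbb(\|\widehat F_N-F\|_\infty\geq x)\leq2e^{-2Nx^2}$ for $x>0$. Under the null hypothesis $F=F^0$. Otherwise $\kappa=\|F-F^0\|_\infty$ is positive by Theorem \ref{thm:mobius} or \ref{thm:proj}, and accepting requires $\|\widehat F_N-F\|_\infty\geq\kappa/2$.
\end{proof}

\section{Discussion and perspectives}
\label{sec:discussion}

We have shown that the Cauchy families are characterized by the laws of their M\"obius and projective shapes. The minimal sample size is four for the M\"obius group, and $d+3$ for the projective group when the parent law has a density. We have not settled the following questions.
\begin{itemize}
\item For $d\geq2$ and without \textbf{(H3)}, Theorems \ref{thm:all} and \ref{thm:lower} only show that the minimal sample size is $d+4$, $d+5$ or $d+6$. Which one is it? Are the projective images of the law in Theorem \ref{thm:lower} the only exceptions at sample size $d+3$?
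\item If the law of $R$ is close to $F_m$, how close is $\mu$ to the spherical Cauchy family? An answer would give separation rates for the test of Section \ref{sec:test}.
\item Do similar results hold for random subspaces of higher dimension and for matrix Cauchy distributions?
\end{itemize}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:mobius}}
\label{proof:mobius}

For a probability measure $\mu$ on $\Rbb^m$ without atoms, define, with closed balls $B(x,r)$,
\begin{equation*}
D_\mu(x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{v_mr^m},\qquad
J(\mu)=\iint D_\mu(x)D_\mu(y)|x-y|^{2m}\,d\mu(x)\,d\mu(y).
\end{equation*}
Let $\mu=f\,dx+\mu_s$ be the Lebesgue decomposition. By the differentiation theorems for measures \cite[Theorems 7.14 and 7.15]{Rud87}, $D_\mu=f$ Lebesgue-almost everywhere and $D_\mu=\infty$ $\mu_s$-almost everywhere. In particular $D_\mu>0$ $\mu$-almost everywhere. The diagonal is $\mu\otimes\mu$-null. Hence $J(\mu)=\infty$ if $\mu_s\neq0$, and otherwise
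\begin{equation}
\label{eq:J}
J(\mu)=\iint f(x)^2f(y)^2|x-y|^{2m}\,dx\,dy .
\end{equation}

The integral \eqref{eq:J} is unchanged by translations and dilations of $\mu$, so it takes the same value $J_0$ at every $f_{a,\tau}$. To compute it, put $k(x)=2/(1+|x|^2)$, so that $f_{0,1}=k^m/|\Sbb^m|$. The stereographic images of $x$ and $y$ are at distance $|x-y|\sqrt{k(x)k(y)}$. Therefore
\begin{equation}
\label{eq:J0}
J_0=|\Sbb^m|^{-2}\,\Ebb|W-W'|^{2m},\qquad\text{that is,}\qquad \gamma_m=mv_m^2J_0 .
\end{equation}

\begin{lemma}
\label{lem:sharp}
For every $\mu$ without atoms, $J(\mu)\geq J_0$, with equality only for spherical Cauchy distributions.
\end{lemma}

\begin{proof}
We may assume that $J(\mu)<\infty$, so that \eqref{eq:J} holds.

For $m=1$ we recall Hardy's proof \cite{Har36} of Carlson's inequality. The integral $\int f(y)^2(x-y)^2dy$ is finite for at least two values of $x$, so $\int f(y)^2(1+y^2)dy<\infty$. Put
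\begin{equation*}
I_0=\int f^2,\qquad a=\frac1{I_0}\int xf(x)^2dx,\qquad I_2=\int(x-a)^2f(x)^2dx,\qquad\tau=\sqrt{I_2/I_0}.
\end{equation*}
Then $J(\mu)=2I_0I_2$, and the Cauchy--Schwarz inequality gives
\begin{equation*}
1=\left(\int f\right)^2\leq\int f(x)^2\big(\tau^2+(x-a)^2\big)dx\int\frac{dx}{\tau^2+(x-a)^2}=2\pi\sqrt{I_0I_2}.
\end{equation*}
So $J(\mu)\geq1/(2\pi^2)=J_0$, and equality forces $f=f_{a,\tau}$.

For general $m$ we use the sharp reversed Hardy--Littlewood--Sobolev inequality of Dou and Zhu \cite{DZ15}, see also \cite{NN17}. It states that for $\lambda>0$ and $q=2m/(2m+\lambda)$ there is $C_{m,\lambda}>0$ such that every $g\geq0$ on $\Rbb^m$ with $0<\int g^q<\infty$ satisfies
\begin{equation*}
\iint g(x)g(y)|x-y|^\lambda dx\,dy\geq C_{m,\lambda}\left(\int g^q\right)^{2/q},
\end{equation*}
with equality if and only if $g(x)=c\,(\tau^2+|x-a|^2)^{-(2m+\lambda)/2}$ almost everywhere, for some $c,\tau>0$ and $a\in\Rbb^m$. Take $\lambda=2m$ and $g=f^2$. Then $q=1/2$ and $\int g^q=1$, and the cases of equality are exactly $f=f_{a,\tau}$.
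\end{proof}

\begin{lemma}
\label{lem:product}
Let $U,V$ be independent nonnegative random variables, let $\alpha,\beta>0$ and $0<\eta<\delta^2$, and put $P=\Pbb(U\leq\delta,\,V\leq\delta,\,UV\leq\eta)$.
\begin{itemize}
\item[(a)] If $\Pbb(U\leq r)\geq\alpha r^m$ and $\Pbb(V\leq r)\geq\beta r^m$ for $0<r\leq\delta$, then $P\geq\alpha\beta m\,\eta^m\log(\delta^2/\eta)$.
\item[(b)] If $\Pbb(U\leq r)\leq\alpha r^m$ and $\Pbb(V\leq r)\leq\beta r^m$ for $0<r\leq\delta$, then $P\leq\alpha\beta\,\eta^m(1+m\log(\delta^2/\eta))$.
\end{itemize}
\end{lemma}

\begin{proof}
Let
\begin{equation*}
g(u)=\mathbf 1_{u\leq\delta}\min(\delta,\eta/u)^m=(\eta/\delta)^m\mathbf 1_{u\leq\delta}+m\eta^m\int_{\eta/\delta}^{\delta}\mathbf 1_{u\leq r}\,\frac{dr}{r^{m+1}} .
\end{equation*}
Conditioning on $U$ gives $P\geq\beta\,\Ebb g(U)$ in case (a) and $P\leq\beta\,\Ebb g(U)$ in case (b). We conclude by inserting the bounds on $\Pbb(U\leq r)$ in the last expression for $g$.
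\end{proof}

Write $\omega(\varepsilon)=\varepsilon^m\log(1/\varepsilon)$.

\begin{lemma}
\label{lem:liminf}
Under \textbf{(H1)}, $\liminf_{\varepsilon\to0}\Pbb(R\leq\varepsilon)/\omega(\varepsilon)\geq mv_m^2\,\Ebb J(\mu)$.
\end{lemma}

\begin{proof}
Condition on $\mu$, $X_1=x$ and $X_3=y$. Almost surely $x\neq y$ and $D_\mu(x),D_\mu(y)\in(0,\infty]$. The variables $U=|X_2-x|$ and $V=|X_4-y|$ are conditionally independent. Choose $0<\alpha<v_mD_\mu(x)$ and $0<\beta<v_mD_\mu(y)$. For every small enough $\delta<|x-y|/2$, the assumption of Lemma \ref{lem:product}(a) holds.

If $U,V\leq\delta$, then $|X_2-X_4|\geq|x-y|-2\delta$. If moreover
\begin{equation*}
UV\leq\eta=\varepsilon\,|x-y|\,(|x-y|-2\delta),
\end{equation*}
then $R\leq\varepsilon$. Apply Lemma \ref{lem:product}(a). Let first $\varepsilon\to0$, then $\delta\to0$, and finally let $\alpha$ and $\beta$ increase to their upper bounds. This gives
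\begin{equation*}
\liminf_{\varepsilon\to0}\frac{\Pbb(R\leq\varepsilon\mid\mu,X_1=x,X_3=y)}{\omega(\varepsilon)}\geq mv_m^2D_\mu(x)D_\mu(y)|x-y|^{2m}.
\end{equation*}
The result follows from Fatou's lemma along an arbitrary sequence $\varepsilon_j\to0$.
\end{proof}

\begin{lemma}
\label{lem:null}
$\limsup_{\varepsilon\to0}F_m(\varepsilon)/\omega(\varepsilon)\leq\gamma_m$.
\end{lemma}

\begin{proof}
By stereographic projection, we may compute $R$ from independent uniform points $W_1,\ldots,W_4$ of $\Sbb^m$. Condition on $W_1=x$ and $W_3=y\neq x$, and put $U=|W_2-x|$ and $V=|W_4-y|$. These variables have a common law, which does not depend on $x$ or $y$. There is $K$ such that $\Pbb(U\leq r)\leq Kr^m$ for all $r>0$, and $\Pbb(U\leq r)\sim br^m$ as $r\to0$, with $b=v_m/|\Sbb^m|$.

Since $R\leq\varepsilon$ implies $UV\leq4\varepsilon$, Lemma \ref{lem:product}(b) with $\delta=2$ shows that $\Pbb(R\leq\varepsilon\mid x,y)/\omega(\varepsilon)$ is bounded uniformly in $x$, $y$ and $\varepsilon\leq1/2$.

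Now fix $b'>b$ and take $\delta$ so small that $\Pbb(U\leq r)\leq b'r^m$ for $r\leq\delta$. The event $\{R\leq\varepsilon,\ \max(U,V)>\delta\}$ forces $\min(U,V)\leq4\varepsilon/\delta$, so its conditional probability is $O(\varepsilon^m)$. On the event $\{R\leq\varepsilon,\ \max(U,V)\leq\delta\}$ we have $UV\leq\varepsilon|x-y|(|x-y|+2\delta)$. Apply Lemma \ref{lem:product}(b), and let $\varepsilon\to0$, then $\delta\to0$, then $b'\to b$:
\begin{equation*}
\limsup_{\varepsilon\to0}\frac{\Pbb(R\leq\varepsilon\mid x,y)}{\omega(\varepsilon)}\leq mb^2|x-y|^{2m}.
\end{equation*}
The reverse Fatou lemma completes the proof.
\end{proof}

We can now prove the theorem. Lemmas \ref{lem:liminf} and \ref{lem:sharp} and \eqref{eq:J0} give \eqref{eq:main}. Statement (i) implies (ii) by conditioning on $\mu$, and (ii) implies (iii) by Lemma \ref{lem:null}. If (iii) holds, Lemma \ref{lem:liminf} gives $\Ebb J(\mu)\leq J_0$. By Lemma \ref{lem:sharp}, $J(\mu)=J_0$ almost surely, and (i) follows.

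\subsection{Proof of Theorem \ref{thm:proj}}
\label{proof:proj}

In the next three lemmas, $\mu$ is a deterministic probability measure on $\RP^d$ giving zero mass to every hyperplane. For linearly independent forms $\ell_1,\ell_2$, the ratio $\ell_1/\ell_2$ is then finite $\mu$-almost everywhere and its law has no atom.

Let $\Ecal(\mu)$ be the set of subspaces $E$ of dimension $d-1$ such that $\ell_1/\ell_2$ has a Cauchy law for one, and hence every, basis $(\ell_1,\ell_2)$ of $E^\perp$. Equivalently, the image of $\mu$ in the projective line of $\Rbb^{d+1}/E$ is the law of the direction of a nondegenerate centered Gaussian vector $G$. For such an $E$, the formula $Q_E(\ell)=\Var\ell(G)$ defines a positive definite quadratic form on $E^\perp$. For nonzero $\ell,\ell'\in E^\perp$,
\begin{equation}
\label{eq:log}
2\int\log|\ell/\ell'|\,d\mu=\log Q_E(\ell)-\log Q_E(\ell'),
\end{equation}
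and the integral converges absolutely. The form $Q_E$ is thus unique up to a positive factor, and it determines the law of $\ell_1/\ell_2$. If $\mu$ is angular Gaussian, every subspace of dimension $d-1$ belongs to $\Ecal(\mu)$.

\begin{lemma}
\label{lem:pencils}
The set $\Ecal(\mu)$ is closed. If it contains all subspaces of dimension $d-1$, then $\mu$ is angular Gaussian.
\end{lemma}

\begin{proof}
If $E_j\to E$, choose bases of $E_j^\perp$ converging to a basis of $E^\perp$. The corresponding ratios converge $\mu$-almost everywhere. A weak limit of Cauchy laws is a Cauchy law or a Dirac mass, and here it has no atom. This proves the first claim.

For the second, fix a nonzero form $\ell_0$ and put
\begin{equation}
\label{eq:q}
q(\ell)=\exp\left(2\int\log|\ell/\ell_0|\,d\mu\right),\qquad q(0)=0 .
\end{equation}
The integral converges absolutely, since $\ell$ and $\ell_0$ lie in a common plane $E^\perp$. By \eqref{eq:log}, the restriction of $q$ to every plane $E^\perp$ is a positive multiple of $Q_E$. So $q$ is a positive definite quadratic form on every plane, and by the Jordan--von Neumann argument it is a quadratic form $\ell^\top A\ell$ on the whole space.

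Let $\mu_A$ be the angular Gaussian law with parameter $A$. The measures $\mu$ and $\mu_A$ have proportional forms $Q_E$ for every $E$. Hence $\ell/\ell_0$ has the same law under both measures, for every $\ell$. The Cram\'er--Wold theorem in the affine chart $\{\ell_0=1\}$ gives $\mu=\mu_A$.
\end{proof}

When $d=2$, the subspaces of dimension $d-1$ are the points of $\RP^2$.

\begin{lemma}
\label{lem:plane}
Let $\mu$ be absolutely continuous on $\RP^2$, and assume that $\mu$-almost every point belongs to $\Ecal(\mu)$. Then $\mu$ is angular Gaussian.
\end{lemma}

\begin{proof}
\emph{Step 1: a common quadratic form.} Choose three linearly independent points $x_1,x_2,x_3\in\Ecal(\mu)$ and a nonzero $\ell_0\in x_1^\perp$. For $x\in\Ecal(\mu)$, the planes $x^\perp$ and $x_1^\perp$ share a nonzero form. Hence \eqref{eq:q} defines $q$ on the union of the planes $x^\perp$, $x\in\Ecal(\mu)$, and on $x^\perp$ it is a positive multiple of $Q_x$.

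In the coordinates $(\ell(x_1),\ell(x_2),\ell(x_3))$, the planes $x_i^\perp$ are the coordinate planes. The restrictions of $q$ to them are quadratic forms that agree on the axes. They are therefore the restrictions of one quadratic form $A$, which we identify with a symmetric matrix. Let $x\in\Ecal(\mu)$ lie on none of the three projective lines $x_ix_j$. Then $x^\perp$ meets the planes $x_i^\perp$ in three distinct lines, on which $q=A$. Two binary quadratic forms that agree on three distinct lines are equal. So for $\mu$-almost every $x$, the restriction of $A$ to $x^\perp$ is positive definite and proportional to $Q_x$.

\emph{Step 2: an identity along lines.} Work in the chart $p\in\Rbb^2\mapsto\tilde p=(1,p)$, where $\mu$ has a density $f$. For $n\in\Rbb^2$ let $\ell_{p,n}=(-\langle n,p\rangle,n)$. This is the affine function $y\mapsto\langle n,y-p\rangle$, and these forms make up $\tilde p^\perp$. The determinant of the binary quadratic form $n\mapsto A(\ell_{p,n})$ is
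\begin{equation*}
\Delta(p)=\tilde p^\top\adj(A)\,\tilde p ,
\end{equation*}
where $\adj$ is the adjugate. For $\mu$-almost every $p$, Step 1 gives $\Delta(p)>0$ and shows that, if $Y$ has density $f$, the line spanned by $Y-p$ has the law of the line spanned by a centered Gaussian vector with covariance form $n\mapsto A(\ell_{p,n})$.

Let $e=(\cos\theta,\sin\theta)$ and $n=(-\sin\theta,\cos\theta)$. Computing the density of the angle of this line in two ways, we get
\begin{equation}
\label{eq:line}
\int_\Rbb f(p+ue)\,|u|\,du=\frac{\sqrt{\Delta(p)}}{\pi A(\ell_{p,n})}
\end{equation}
for $\mu$-almost every $p$ and almost every $\theta\in[0,\pi)$. By Fubini's theorem, we may fix $\theta$ such that \eqref{eq:line} holds for $\mu$-almost every $p$.

\emph{Step 3: differentiation.} Consider a line $L=\{p_0+se:s\in\Rbb\}$ meeting $\{f>0\}$ in a set of positive length. For almost every such line, \eqref{eq:line} holds almost everywhere on $L\cap\{f>0\}$. As a function of $s$, its left side is
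\begin{equation*}
h(s)=\int_\Rbb f(p_0+ue)\,|u-s|\,du .
\end{equation*}
It is finite at two points, hence everywhere. So $h$ is continuously differentiable and $h''(s)=2f(p_0+se)$ for almost every $s$.

On the right side of \eqref{eq:line}, the form $\ell=\ell_{p,n}$ is the same for all $p\in L$, and it is the cross product of $\tilde p_0$ and $(0,e)$. Write $\Delta(p_0+se)=c_2s^2+2c_1s+c_0$. Then $c_0c_2-c_1^2$ is the Gram determinant of these two vectors for $\adj(A)$, so that
\begin{equation*}
c_0c_2-c_1^2=\ell^\top\adj(\adj A)\,\ell=\det(A)\,A(\ell).
\end{equation*}
Where $\Delta>0$, the second derivative of $\sqrt\Delta$ in $s$ is $(c_0c_2-c_1^2)\Delta^{-3/2}$. If two almost everywhere differentiable functions agree on a measurable subset of $\Rbb$, their derivatives agree almost everywhere on that subset. We apply this twice to \eqref{eq:line} and obtain
\begin{equation}
\label{eq:f}
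f(p)=\frac{\det A}{2\pi\,\Delta(p)^{3/2}}\qquad\text{for almost every }p\in\{f>0\}.
\end{equation}
In particular $\det A>0$. Since $A$ is positive definite on a plane, it is positive definite. The right side of \eqref{eq:f} is then the density $f_A$ of the angular Gaussian law with parameter $A$. Thus $f\leq f_A$ almost everywhere, and $f=f_A$ because both integrate to one.
\end{proof}

\begin{lemma}
\label{lem:secant}
Let $d\geq2$ and let $\mu$ be absolutely continuous or have support $\RP^d$. Assume that $\Span(x_1,\ldots,x_{d-1})\in\Ecal(\mu)$ for $\mu^{\otimes(d-1)}$-almost every $(x_1,\ldots,x_{d-1})$. Then $\mu$ is angular Gaussian.
\end{lemma}

\begin{proof}
Let $S$ be the support of $\mu$. For $0\leq j\leq d-1$, consider the property
\begin{itemize}
\item[$(\mathrm P_j)$] $\Ecal(\mu)$ contains the span of any $d-1$ linearly independent points of which at least $d-1-j$ lie in $S$.
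\end{itemize}
By Lemma \ref{lem:pencils}, it is enough to prove $(\mathrm P_{d-1})$. A subset of $S^{d-1}$ of full measure is dense in $S^{d-1}$, and $\Ecal(\mu)$ is closed, so $(\mathrm P_0)$ holds. This settles the case $S=\RP^d$.

Assume now that $\mu$ is absolutely continuous and that $(\mathrm P_j)$ holds for some $j<d-1$. Let $E$ be spanned by linearly independent points $x_1,\ldots,x_{d-2-j},y_1,\ldots,y_{j+1}$, with all $x_i$ in $S$. Let $E'$ be the span of all these points except $y_{j+1}$. The image $\mu'$ of $\mu$ in the projective plane of $\Rbb^{d+1}/E'$ is absolutely continuous, by Fubini's theorem. For $\mu$-almost every $x$ we have $x\in S$ and $x\notin E'$, so $\Span(E',x)\in\Ecal(\mu)$ by $(\mathrm P_j)$. This says that $\mu'$ satisfies the assumption of Lemma \ref{lem:plane}. Hence $\mu'$ is angular Gaussian, and so $E\in\Ecal(\mu)$. This proves $(\mathrm P_{j+1})$.
\end{proof}

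We return to a random $\mu$. Statement (i) implies (ii) by conditioning on $\mu$.

Let $E=\Span(X_5,\ldots,X_{d+3})$ and choose a basis $(\ell_1,\ell_2)$ of $E^\perp$ as a Borel function of $E$. Given $\mu$ and $X_5,\ldots,X_{d+3}$, the variables $\ell_1(X_i)/\ell_2(X_i)$, $1\leq i\leq4$, are i.i.d. Their common law has no atom by \textbf{(H2)}, and $R_d$ is their absolute cross-ratio. By Theorem \ref{thm:mobius} with $m=1$,
\begin{equation}
\label{eq:equiv}
R_d\text{ has distribution function }F_1\quad\Longleftrightarrow\quad E\in\Ecal(\mu)\text{ almost surely}.
\end{equation}
The right side holds for an angular Gaussian sample. As $R_d$ is invariant, (ii) implies (iii).

Finally assume (iii). If $d=1$, the right side of \eqref{eq:equiv} is statement (i). If $d\geq2$, it shows that almost every realization of $\mu$ satisfies the assumptions of Lemma \ref{lem:secant}, and (i) follows.

\subsection{Proof of Theorem \ref{thm:all}}
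\label{proof:all}

If $\mu$ is almost surely angular Gaussian, the shape has the Gaussian law by conditioning on $\mu$. Let us prove the converse.

The $d+2$ points $X_5,\ldots,X_{d+6}$ are almost surely in general position. There is thus a unique $g\in\mathrm{PGL}_{d+1}(\Rbb)$ that maps the standard frame $(e_0,\ldots,e_d,e_0+\cdots+e_d)$ to them. Fix a subspace $E_0$ of dimension $d-1$. The statistic $\rho_{gE_0}(X_1,X_2,X_3,X_4)$ is invariant, because applying a projective transformation $h$ to the whole sample replaces $g$ by $hg$.

Given $\mu$, the subspace $gE_0$ is independent of $X_1,\ldots,X_4$. So the argument leading to \eqref{eq:equiv} shows that this statistic has distribution function $F_1$ if and only if $gE_0\in\Ecal(\mu)$ almost surely. This is the case for an angular Gaussian sample, and therefore for every sample whose shape has the Gaussian law.

Let $E_0$ range over a countable dense set of subspaces. Almost surely, $\Ecal(\mu)$ contains all the $gE_0$, and these are still dense. Lemma \ref{lem:pencils} shows that $\mu$ is almost surely angular Gaussian.

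\subsection{Proof of Theorem \ref{thm:lower}}
\label{proof:lower}

Part (a) holds because $\mathrm{PGL}_{d+1}(\Rbb)$ is transitive on $(d+2)$-tuples in general position.

In part (b), $\mu$ is carried by a curve, so it is singular. A hyperplane meets this curve in at most $d$ points, which gives \textbf{(H2)}.

Let $n=d+3$, and represent $n$ points in general position by the columns of a $(d+1)\times n$ matrix. Two such matrices with the same kernel differ by left multiplication by an invertible matrix. Rescaling the columns multiplies the kernel by an invertible diagonal matrix. Hence two configurations have the same shape as soon as their kernels differ by an invertible diagonal matrix.

For $t=(t_1,\ldots,t_n)$ with distinct entries, put $w_i=\prod_{j\neq i}(t_i-t_j)^{-1}$. By Lagrange interpolation, $\sum_iw_it_i^k=0$ for $0\leq k\leq n-2=d+1$. The matrix with columns $\nu(t_1),\ldots,\nu(t_n)$ has rank $d+1$, so its kernel is
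\begin{equation*}
\mathrm{diag}(w)\,\Span(\mathbf 1,t),\qquad\mathbf 1=(1,\ldots,1).
\end{equation*}

Now let $G$ be a $(d+1)\times n$ matrix with independent standard normal entries. Its columns form an angular Gaussian sample. Its kernel is a random plane of $\Rbb^n$ whose law is invariant under the orthogonal group. It therefore has the law of $\Span(Y,Y')$, where $Y,Y'$ are independent standard normal vectors of $\Rbb^n$. We have
\begin{equation*}
\Span(Y,Y')=\mathrm{diag}(Y)\,\Span(\mathbf 1,T),\qquad T_i=Y_i'/Y_i ,
\end{equation*}
and the $T_i$ are independent standard Cauchy variables. Couple $G$ and $(Y,Y')$ so that $\ker G=\Span(Y,Y')$. Then, almost surely, the columns of $G$ and the points $\nu(T_1),\ldots,\nu(T_n)$ have the same shape. This proves (b).

\end{document}
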